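\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\title{\bf A Short Proof of Altseimer's Characterisation\\ of $\mathrm{PSp}_4(K)$ and $\mathrm{G}_2(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\zs}{^{\circ}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\begin{document}
\maketitle

\begin{abstract}
Altseimer characterised $\PSp_4(K)$ and $\G_2(K)$, among the simple
$K^*$-groups of finite Morley rank that interpret no bad field, by the
centraliser of one involution. We give a short proof that needs no
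$BN$-pair. Both groups are recognised by the same amalgam presentation,
which comes from their action on a sphere.
\end{abstract}

\section{Introduction}

Our subject is the classification of tame simple groups of finite Morley
rank and odd type in Pr\"ufer 2-rank 2. The expected examples are $\PSL_3$,
$\PSp_4$ and $\G_2$, and Conjecture 1 of \cite{g2} predicts that they can be
recognised from centralisers of involutions. For the last two, Altseimer
proved the following.

\begin{theorem}\label{main}
Let $G$ be a simple $K^*$-group of finite Morley rank in which no bad field
is interpretable, and let $K$ be an algebraically closed field of
characteristic other than $2$ and $3$. Suppose that for some involution
$i\in G$ the group $C_G(i)\zs/O(C_G(i))$ is isomorphic to
\begin{itemize}
\item[(i)] $\SL_2(K)*\SL_2(K)$, with the two centres identified, or
\item[(ii)] $\PSL_2(K)\times K^*$.
\end{itemize}
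Then $G$ is isomorphic to $\PSp_4(K)$ or to $\G_2(K)$.
\end{theorem}

The proof in \cite{g2} determines the full, possibly disconnected,
centralisers of involutions and refers to a separate paper \cite{psp} for
$\PSp_4$. For $\G_2$ it constructs a maximal quasiunipotent subgroup, verifies
the axioms of a split $BN$-pair, and ends with a classification theorem that
rests on \cite{ktvm}. Burdges and Cherlin \cite{drafts} study the same two
configurations under much weaker hypotheses, again by way of $BN$-pairs; see
also the survey \cite{survey}.

We use instead the action of $\SO_5\cong\PSp_4$ and of $\G_2$ on the unit
vectors in dimensions 5 and 7. The stabiliser of a vector is $\SO_4$ or
$\SL_3$, and it meets a suitable subgroup $\SO_4$ in $\SO_3$.
Theorem~\ref{amalgam} shows by linear algebra that this amalgam and one
commutation relation present the group. The amalgam can be found in $G$ from
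connected centralisers alone, so none of the steps listed above is needed. We
use no result of \cite{g2}, \cite{psp} or \cite{drafts}. The general theory
of finite Morley rank that we quote is that used in \cite{g2}, together with
the later theorem that involutions are toral \cite{torsion}.

Two ideas are taken from \cite{g2}: finding a four-group that centralises a
component $\PSL_2$ (Theorem 5 there), and obtaining $\SL_3$ as the connected
centraliser of an element of order 3 (Proposition 12). Our Lemma~\ref{shape}
is a weak form of Proposition 2 there. Recognition by an amalgam is the usual
method in Pr\"ufer rank at least 3, where the Curtis--Tits theorem applies
\cite{generic}. Theorem~\ref{amalgam} is in the tradition of presentations
obtained from simple connectedness; compare \cite{borovoi,gramlich} for compact
groups and \cite{gvm} for orthogonal groups. The last step of its proof is the
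classical extension of a generic homomorphism, which goes back to Weil
\cite{weil}.

\section{Basic Results}

Our terminology is that of \cite{BN}. A {\it $K$-group} is a group of finite
Morley rank whose infinite definable simple sections are algebraic, and in a
{\it $K^*$-group} all proper definable subgroups are $K$-groups. A field $F$
is {\it bad} if $F^*$ has an infinite proper definable subgroup. The largest
connected definable normal subgroup of $Y$ without involutions is $O(Y)$. A
{\it $2$-torus} is a divisible abelian 2-group. We write
$Y^\#=Y\setminus\{1\}$, and $C_t=C_G(t)\zs$ for an involution $t\in G$.
Isomorphisms are not assumed to be definable.

\begin{fact}\label{sylow}
Let $Y$ be a group of finite Morley rank.
\begin{itemize}
\item[(i)] {\rm\cite[6.22, 10.11]{BN}, \cite[1.5.5]{wagner}} The Sylow
$2$-subgroups of $Y$ are conjugate, as are its maximal $2$-tori. A Sylow
$2$-subgroup is a finite extension of a $2$-torus or has an infinite
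elementary abelian normal subgroup. Its image in a definable quotient of $Y$
is a Sylow $2$-subgroup.
\item[(ii)] {\rm\cite[Theorem 3]{torsion}} If $Y$ is connected of odd type,
then every involution of $Y$ lies in a $2$-torus.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[5.12, 5.14]{nato}, \cite[Section 2]{generation}}]\label{kgroup}
Let $Y$ be a connected $K$-group with no infinite elementary abelian
$2$-subgroup.
\begin{itemize}
\item[(i)] If a four-group $D_1$ acts definably on $Y$, then
$Y=\gen{C_Y(t)\zs\mid t\in D_1^\#}$.
\item[(ii)] If $O(Y)=1$, then $Z(Y)\zs$ is divisible and $Y$ is the central
product of $Z(Y)\zs$ and finitely many definable quasi-simple algebraic groups
over algebraically closed fields of characteristic not $2$, its
{\em components}.
\end{itemize}
\end{fact}

\begin{fact}\label{gen}
Let $G$ be a simple $K^*$-group of odd type that interprets no bad field and
has an elementary abelian subgroup $E$ of order $8$. Then
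\begin{itemize}
\item[(i)] $G=\gen{C_t\mid t\in D_1^\#}$ for every four-subgroup $D_1$ of $G$;
\item[(ii)] $O(C_t)=1$ for all $t\in E^\#$.
\end{itemize}
\end{fact}

Part (i) is Generation Theorem I of \cite{generation}. For (ii), the groups
$O(C_t)$ form a connected nilpotent signalizer functor \cite[B.29]{BN},
\cite[5.8]{nato}. If it were non-trivial, $G$ would have a proper weak
2-generated core \cite[Section 1]{balance}, which \cite{generation} excludes.
The special case of Fact~\ref{gen} that we need is
\cite[Corollaries 17, 18]{strong}, and is quoted in that form in \cite{g2}.

\begin{fact}\label{aut}
\begin{itemize}
\item[(i)] {\rm\cite[8.4]{BN}} In a structure of finite Morley rank, a
definable involutory automorphism of a quasi-simple algebraic group over an
algebraically closed field is algebraic.
\item[(ii)] {\rm\cite{bt}} For algebraically closed fields $F$ and $F_1$, every
isomorphism $\PSL_2(F)\to\PSL_2(F_1)$ is induced by a field isomorphism
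followed by an inner automorphism. In particular it lifts to an isomorphism
$\SL_2(F)\to\SL_2(F_1)$.
\end{itemize}
\end{fact}

For the rest of this section $G$ and $i$ are as in Theorem~\ref{main}.

\begin{lemma}\label{start}
$G$ satisfies the hypotheses of Fact~\ref{gen} and has Pr\"ufer $2$-rank $2$.
Moreover $O(C_t)=1$ for every involution $t$.
\end{lemma}

\pf The Sylow 2-subgroups of $C_i$ are isomorphic to those of $C_i/O(C_i)$.
So each is a finite extension of a 2-torus of Pr\"ufer rank 2, whose
four-subgroup lies in an elementary abelian group of order 8. An involution
acting on an infinite elementary abelian 2-group has infinitely many fixed
points, so $i$ normalises no such subgroup of $G$. By Fact~\ref{sylow}, $G$ has
odd type and $i$ lies in a maximal 2-torus $S$ of $G$. Then $S\le C_i$, so $S$
has Pr\"ufer rank 2. Every involution is conjugate into the four-subgroup of
$S$, and Fact~\ref{gen}(ii) applies to it. \eop

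Fix this $S$, let $D$ be its four-subgroup, and put $T=C_G(D)\zs$. Then
$T\cong K^*\times K^*$ is a maximal torus of $C_i$. If $t\in D^\#$ and $C_t$ is
abelian, then $C_t=T$ lies in the other two centralisers. Hence
Fact~\ref{gen}(i) shows that
\begin{equation}\label{two}
\text{at least two of the three groups $C_t$, $t\in D^\#$, are non-abelian.}
\end{equation}
We shall also use the following consequence of conjugacy: if $Y\ge S$ is
definable, then $S$ contains a maximal 2-torus of each definable normal
subgroup of $Y$.

\begin{lemma}\label{shape}
Every involution $t\in G$ is of one of the following kinds.
\begin{itemize}
\item[(a)] $C_t=P\times Z$, where $P$ is a component $\PSL_2$ and $Z=Z(C_t)$ is
divisible, with $t$ as its only involution.
\item[(b)] Every component of $C_t$ is a group $\SL_2$ with centre $\gen t$.
There are at most two, and if there are two then $C_t$ is their product. If
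$t\in D$, each of them contains an element interchanging the two involutions of
$D\setminus\gen t$.
\end{itemize}
\end{lemma}

\pf We may assume $D=\gen{s,t}$. Apply Fact~\ref{kgroup}(ii) to $C_t$, and let
$N$ be a component. Then $s$ induces a semisimple inner automorphism of $N$,
and $C_N(s)\zs\le T$ is abelian. So every root of $N$ takes the value $-1$ on
this automorphism. No root is then a sum of two roots, and $N$ has type $A_1$.

The group $N$ contains an involution $d$ of $D$, and no component centralises
$D$. If $N$ is $\PSL_2$, then $D=\gen{d,t}$, so there is no other component.
This gives (a), since the involutions of $Z$ lie in $D$ and $D\not\le Z$. If $N$
is $\SL_2$, then $d$ centralises $N$, so $d=t$. In this case $s=qc$, with
$q\in N$ of order 4 and $c$ centralising $N$, and an element of $N$ inverting $q$
sends $s$ to $st$. Finally, two components exhaust the Pr\"ufer rank. They leave
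no room for a third, and they force $Z(C_t)\zs\le O(C_t)=1$. \eop

Let $F$ be algebraically closed of characteristic not 2. The action
$m\mapsto xmy^{-1}$ on $2\times2$ matrices identifies $\SL_2(F)*\SL_2(F)$ with
$\SO_4(F)$, and the diagonal $\PSL_2(F)$ with the stabiliser $\SO_3(F)$ of a unit
vector. An automorphism that preserves both factors and fixes the diagonal
pointwise is trivial modulo the centre, hence trivial. So {\it exactly one
non-trivial automorphism of\/ $\SO_4(F)$ fixes $\SO_3(F)$ pointwise. It is
induced by the reflection in the fixed vector, and it interchanges the two
factors.}

\begin{lemma}\label{extend}
Let $t$ be an involution, $P\le C_t$ a definable subgroup and
$\gamma:\SO_3(F)\to P$ an isomorphism. Then either $C_t=P\times Z$ as in
{\rm(a)}, or $\gamma$ extends to an isomorphism $\SO_4(F)\to C_t$.
\end{lemma}

\pf Being perfect, $P$ lies in the product of the components of $C_t$. Suppose
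that its projection to $N/Z(N)$ is non-trivial, hence injective, for a component
$N$. The image contains a non-trivial 2-torus, so it meets some maximal torus of
$N/Z(N)$ in an infinite definable subgroup. As there is no bad field, it
contains that torus. Being simple, the image is generated by conjugates of the
torus, and so is Zariski closed \cite[7.5]{hum}. It is not solvable, so it is
all of $N/Z(N)$.

If only one projection is non-trivial, it follows that $P$ is a component, and
(a) holds. Otherwise $C_t=N_1*N_2$, and $\gamma$ induces isomorphisms
$\PSL_2(F)\to N_k/\gen t$. Lift them to $\lambda_k:\SL_2(F)\to N_k$. Then
$(x,y)\mapsto\lambda_1(x)\lambda_2(y)$ induces an isomorphism $\SO_4(F)\to C_t$.
On the diagonal it agrees with $\gamma$ modulo $\gen t$, and hence exactly,
since $\SO_3(F)$ is perfect. \eop

\section{A characterisation of $\SO_5(F)$ and $\G_2(F)$}\label{models}

This section concerns algebraic groups only. Let $F$ be algebraically closed of
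characteristic not 2. We treat two cases together.
\begin{itemize}
\item $X=\SO(V)$ for a non-degenerate quadratic space $V$ of dimension 5. Here
we put $u\times v=0$ for all $u,v\in V$.
\item $X=\G_2(F)$ is the automorphism group of the octonions, and $V$ is the
7-dimensional space of octonions of trace 0, with the norm form. Here we put
$u\times v=\frac12(uv-vu)$.
\end{itemize}
In both cases $X$ is simple and preserves the alternating trilinear form
$(u\times v,w)$. A {\it frame} is an orthonormal triple on which this form
vanishes. Fix a frame $e_1,e_2,e_3$. In the first case extend it to an
orthonormal basis $e_1,\dots,e_5$, and in the second put $e_4=(e_1e_2)e_3$. Let
$U=\gen{e_1,e_2,e_3,e_4}$, and let $z$ be $-1$ on $U$ and $1$ on $U^\perp$. Let
$H\le X$ be the stabiliser of $e_1$, and $L\le H$ the stabiliser of $e_2$.

The following is elementary for $\SO_5$ and classical for $\G_2$; see
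\cite{jacobson} and \cite[Chapters 1, 2]{sv}.

\begin{fact}\label{oct}
\begin{itemize}
\item[(i)] Every orthonormal pair extends to a frame, and $X$ is transitive on
frames.
\item[(ii)] $z\in X$, and restriction to $U$ maps $M:=C_X(z)\zs$ isomorphically
onto $\SO(U)$.
\item[(iii)] Let $X=\G_2(F)$. The vectors of a frame and their three pairwise
products are orthonormal. All involutions of $X$ are conjugate,
$H\cong\SL_3(F)$ and $L\cong\SL_2(F)$. For each involution $s\in H$, the group
$C_H(s)$ is the product of a component and a maximal torus of $C_X(s)\zs$.
\end{itemize}
\end{fact}

Put $R=H\cap M\cong\SO_3(F)$. Let $R_0\le M$ be the group of rotations of
$\gen{e_3,e_4}$; it is a maximal torus of both $R$ and $L$. Its centraliser in
$M$ is the torus $T_0=\SO(\gen{e_1,e_2})\times R_0$. This torus normalises $L$
and centralises $R_0$, so it acts on $L$ by elements of $R_0$. Thus $T_0=AR_0$,
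where
\[A:=C_{T_0}(L).\]
In particular $A$ is transitive on the unit vectors of $\gen{e_1,e_2}$.

\begin{theorem}\label{amalgam}
Let $\Gamma$ be any group, and let $\alpha:H\to\Gamma$ and $\beta:M\to\Gamma$ be
homomorphisms that agree on $R$ and satisfy $[\alpha(L),\beta(A)]=1$. Then some
homomorphism $X\to\Gamma$ extends both $\alpha$ and $\beta$.
\end{theorem}

\pf Write $e=e_1$ and $\Omega=\{g\in X\mid (e,ge)^2\ne1\}$. We define a map
$\varphi:\Omega\to\Gamma$, show that it is generically multiplicative, and
extend it.

\medskip\noindent{\it Step 1.} For each $c\in F\setminus\{\pm1\}$ choose $s$
with $c^2+s^2=1$, and $a_c\in A$ with $a_ce=ce+se_2$. If $g\in\Omega$ and
$(e,ge)=c$, then $ge=ce+su$ for a unit vector $u\perp e$. Now $H$ is transitive
on the unit vectors of $e^\perp$, and $R$ on those of $e^\perp\cap U$. Hence
$g\in Ha_cH$, and $g\in Ra_cR$ if $g\in M$. Define
\[\varphi(ha_ch')=\alpha(h)\beta(a_c)\alpha(h')\qquad(h,h'\in H).\]
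To see that this is well defined, suppose $ha_c=a_ch'$. Then $h$ fixes $e$ and
$a_ce$, so $h\in L$. Therefore $h'=h$, and
$\alpha(h)\beta(a_c)=\beta(a_c)\alpha(h')$ by hypothesis. By construction,
\begin{equation}\label{equiv}
\varphi(hgh')=\alpha(h)\varphi(g)\alpha(h')\quad(h,h'\in H,\ g\in\Omega),
\qquad \varphi=\beta\ \text{ on } M\cap\Omega.
\end{equation}

\noindent{\it Step 2.} Consider triples of unit vectors $u_k=g_ke$, $k=1,2,3$,
with $(u_k,u_l)^2\ne1$ for $k\ne l$. Call such a triple {\it good} if
\[\varphi(g_1^{-1}g_2)\,\varphi(g_2^{-1}g_3)=\varphi(g_1^{-1}g_3).\]
By (\ref{equiv}) this does not depend on the choice of the $g_k\in X$, and it is
invariant under $X$. Triples in $U$ are good, because we can choose the $g_k$ in
$M$. Hence a triple is good whenever it spans a non-degenerate 3-space and
$(u_1\times u_2,u_3)=0$: an orthonormal basis of the span is then a frame, and
$X$ moves it into $U$.

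Call one of our triples {\it general} if the following vectors have non-zero
Gram determinant: $u_1,u_2,u_3$ for $\SO_5$, and
\[u_1,\ u_2,\ u_3,\ u_1\times u_2,\ u_1\times u_3,\ u_2\times u_3\]
for $\G_2$. We claim that general triples are good. For $\SO_5$ this has just
been shown. For $\G_2$, take a unit vector $u_0=g_0e$ orthogonal to all six
vectors. Each triple $(u_0,u_k,u_l)$ with $1\le k<l\le3$ is good by the previous
paragraph. So $\varphi(g_k^{-1}g_l)=p_k^{-1}p_l$, where
$p_k=\varphi(g_0^{-1}g_k)$, and the claim follows.

\medskip\noindent{\it Step 3.} By Step 2, $\varphi(xy)=\varphi(x)\varphi(y)$ on
the Zariski open set
\[W=\{(x,y)\in X\times X\mid (e,xe,xye)\text{ is general}\}.\]
For each $x\in\Omega$ there is a $y$ with $(x,y)\in W$: let $xye$ complete an
orthonormal basis of $\gen{e,xe}$ to a frame.

Let $g\in X$. As $X\times X$ is irreducible, we can fix $x$ such that $(x,y)$ and
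$(gx,y)$ both lie in $W$ for all $y$ in a non-empty open set. For these $y$ we
have $\varphi(gxy)\varphi(xy)^{-1}=\varphi(gx)\varphi(x)^{-1}$. So there is an
element $\psi(g)\in\Gamma$ such that
\[\varphi(gx')=\psi(g)\varphi(x')\quad
\text{for all $x'$ in a non-empty open subset of $X$.}\]
Finitely many non-empty open sets always meet, so $\psi(g)$ is unique and $\psi$
is a homomorphism. It agrees with $\alpha$ on $H$ by (\ref{equiv}), and with
$\varphi$ on $\Omega$ by the previous paragraph. Hence it agrees with $\beta$ on
the dense open subset $M\cap\Omega$ of $M$, which generates $M$. \eop

\section{Proof of Theorem \ref{main}}

We return to $G$, $D$ and $T$, and distinguish two cases according to
Lemma~\ref{shape}.

\begin{proposition}\label{so5}
Suppose that $j\in D$ is of kind {\rm(a)}, say $C_j=P\times Z$ with
$P\cong\PSL_2(F)$. Then $G\cong\SO_5(F)$.
\end{proposition}

\pf We first find two copies of $\SO_4(F)$ containing $P$. By (\ref{two}), $C_t$
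has a component for some $t\in D\setminus\gen j$. If $t$ is of kind (b), then
$jt$ is conjugate to $j$. So we may choose $t$ of kind (a), say
$C_t=P_1\times Z_1$. Let $u\in P_1$ be an involution inverting the torus
$T\cap P_1$. It centralises $D$. It does not centralise $Z\le T$, because
$C_T(u)\zs=Z_1$ does not contain $j$.

By Fact~\ref{aut}(i), $u$ acts on $P$ as an element $p\in P$ with $p^2=1$. Then
$v=up$ is an involution that centralises $P$ and $j$ but not $Z$. Put $v'=vj$.
By Fact~\ref{gen}(i) and simplicity, $P$ is not normal in both $C_v$ and
$C_{v'}$; say it is not normal in $C_v$. By Lemma~\ref{extend},
$C_v\cong\SO_4(F)$ with $P$ as the diagonal. The diagonal has finite centraliser,
so $C_Z(v)$ is finite, and its divisible subgroup $\{yy^v\mid y\in Z\}$ is
trivial. Thus $v$ inverts $Z$, and a square root of $j$ in $Z$ conjugates $v$ to
$v'$ while centralising $P$.

Take $X=\SO_5(F)$ in Section~\ref{models}. For a set $I$ of indices, let $X_I$ be
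the special orthogonal group of $\gen{e_k\mid k\in I}$, and let $d_I$ be the
diagonal matrix with $-1$ in the positions $I$ and $1$ elsewhere. Then
\[H=X_{2345},\quad M=X_{1234},\quad R=X_{234},\quad L=X_{345},\quad A=X_{12}.\]
By Lemma~\ref{extend}, an isomorphism $R\to P$ extends to isomorphisms
$\alpha:H\to C_v$ and $\beta:M\to C_{v'}$. Comparing centres gives
$v=\alpha(d_{2345})$ and $v'=\beta(d_{1234})$. The involution $v'$ normalises
$C_v$ and centralises $P$. It does not centralise $C_v$, since $C_v\not\le C_j$.
So $v'$ acts on $\alpha(H)$ as the reflection $d_5$. Likewise $v$ acts on
$\beta(M)$ as $d_1$. Consequently
\begin{align*}
s:=\beta(d_{12})&=v'\alpha(d_{34}) &&\text{acts on $\alpha(H)$ as $d_{345}$},\\
\alpha(d_{45})&=v\,\beta(d_{23}) &&\text{acts on $\beta(M)$ as $d_{123}$}.
\end{align*}
By the first line, $\alpha(L)$ is the derived group of $C_{C_v}(s)$, and so is a
definable subgroup of $C_s$. By the second, the divisible group $\beta(A)\le C_s$
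centralises $\alpha(d_{45})$. It also centralises
$\alpha(d_{34})=\beta(d_{34})$, and hence a four-subgroup of $\alpha(L)$. A
four-subgroup of $\SO_3(F)$ has finite centraliser in $\SO_4(F)$. So
Lemma~\ref{extend} gives $C_s=\alpha(L)\times Z(C_s)$, and the projection of
$\beta(A)$ to $\alpha(L)$ is finite, hence trivial. Thus
$[\alpha(L),\beta(A)]=1$.

Theorem~\ref{amalgam} now gives an embedding $\psi:X\to G$ whose image $G_0$
contains $C_v$ and $C_{v'}$. The group $Z$ centralises
$j\psi(d_{23})=\psi(d_{1235})$, which is conjugate to $v$ in $G_0$. So $G_0$
contains $C_j=PZ$ as well, and $G_0=G$ by Fact~\ref{gen}(i). \eop

\begin{lemma}\label{sl3}
Suppose that all involutions are of kind {\rm(b)}. Then they are all conjugate,
and there is an element $x\in T$ of order $3$ such that
$Y:=C_G(x)\zs\cong\SL_3(F)$ for an algebraically closed field $F$ of
characteristic not $2$. Moreover
\begin{itemize}
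\item[$(*)$] for each involution $t\in Y$, the group $C_Y(t)$ is the product of a
component and a maximal torus of $C_t$.
\end{itemize}
\end{lemma}

\pf By (\ref{two}) and Lemma~\ref{shape}(b), $N_G(D)$ is transitive on $D^\#$. So
all involutions are conjugate, and each $C_t$, $t\in D^\#$, is isomorphic to
$\SL_2(K)*\SL_2(K)$ with maximal torus $T$. As the characteristic is not 3, each
of the six components of these three groups contains a subgroup of $T$ of order
3. There are only four such subgroups, so one of them, $\gen x$, lies in two
components. These belong to different centralisers $C_s$ and $C_t$. Let $N_s$
and $N_t$ be the other components of $C_s$ and $C_t$.

The $K$-group $Y=C_G(x)\zs$ contains $T$, $N_s$ and $N_t$. By
Lemma~\ref{shape}(b) the involutions of $D$ are conjugate in $Y$. We have
$C_Y(t)\zs=N_tT$, and $O(N_tT)$ lies in the one-dimensional central torus of this
group, which contains $t$. As there is no bad field, $O(N_tT)=1$. So all three
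involutions of $D$ have finite centraliser in $O(Y)$, and $O(Y)=1$ by
Fact~\ref{kgroup}(i).

Now apply Fact~\ref{kgroup}(ii) to the non-abelian group $Y$. A component of $Y$
contains an involution of $D$, hence all of $D$. There is no second component,
as it would lie in $T$. No involution of $D$ is central in $Y$, so
$Z(Y)\zs\le O(Y)=1$. Thus $Y$ is a quasi-simple algebraic group of rank 2 with a
central element $x$ of order 3, that is, $Y\cong\SL_3(F)$. In $\SL_3(F)$ all
involutions are conjugate and have connected centralisers, so $(*)$ follows from
$C_Y(t)\zs=N_tT$. \eop

\begin{proposition}\label{g2}
In the situation of Lemma~\ref{sl3}, $G\cong\G_2(F)$.
\end{proposition}

\pf Take $X=\G_2(F)$ in Section~\ref{models}. Let $w\in C_i$ be an involution
inverting $T$. It inverts $x$, so it induces an outer automorphism of $Y$, which
is algebraic by Fact~\ref{aut}(i). Likewise $z$ normalises $H$, and it induces
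an outer automorphism because $C_H(z)\zs=R$. Every algebraic outer involution of
$\SL_3(F)$ is the inverse transpose in a suitable basis. Hence there is an
isomorphism $\alpha:H\to Y$ with $\alpha(R)=C_Y(w)$. By Lemma~\ref{extend},
$\alpha|_R$ extends to an isomorphism $\beta:M\to C_w$. There are two such
extensions, which differ by the interchange of the factors of $M$. We show that
one of them satisfies $[\alpha(L),\beta(A)]=1$.

The torus $T_1=\beta(T_0)$ is the centraliser of $\alpha(R_0)$ in $C_w$, so it is
the same for both extensions. Let $t$ be the involution of $\alpha(R_0)$. Then
$\alpha(L)=C_Y(t)'$, and $T_1=C_G(t,w)\zs$ is a maximal torus of $C_t$ as well as
of $C_w$. By $(*)$ and the conjugacy of maximal tori in $C_t$, some
$C_t$-conjugate $Y_1$ of $Y$ contains $\alpha(L)T_1$. By $(*)$ again,
$N=C_{Y_1}(w)'$ is a component of $C_w$. Identify $Y_1$ with $\SL_3(F)$ so that
$t=\diag(-1,-1,1)$ and $w=\diag(1,-1,-1)$. Then $T_1$ is the diagonal group,
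$\alpha(L)$ and $N$ are the upper left and lower right copies of $\SL_2(F)$, and
$\alpha(R_0)=\{\diag(a,a^{-1},1)\mid a\in F^*\}$. Any $n\in N\setminus T_1$
normalising $T_1$ interchanges the last two coordinates. Therefore
\begin{equation}\label{torus}
C_{T_1}(\alpha(L))=\{\diag(a,a,a^{-2})\mid a\in F^*\}
=\{r^{-1}(r^n)^2\mid r\in\alpha(R_0)\}.
\end{equation}

By Fact~\ref{oct}(iii), the last paragraph also applies with $X,H,z$ in place of
$G,Y,w$ and with the inclusion maps in place of $\alpha,\beta$. It yields a
factor $N_0$ of $M$ and an element $n_0\in N_0\setminus T_0$ normalising $T_0$,
such that
\[A=\{r^{-1}(r^{n_0})^2\mid r\in R_0\}.\]
Choose the extension $\beta$ with $\beta(N_0)=N$. Then (\ref{torus}) with
$n=\beta(n_0)$ shows that $\beta(A)$ centralises $\alpha(L)$.

Theorem~\ref{amalgam} gives an embedding of $X$ in $G$ whose image $G_0$ contains
$C_w$. As $X$ has one class of involutions, $G_0$ contains $C_s$ for every
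involution $s\in G_0$. So $G_0=G$ by Fact~\ref{gen}(i). \eop

\noindent{\it Proof of Theorem \ref{main}.} Every involution is conjugate into
$D$. So Propositions~\ref{so5} and~\ref{g2} show that $G$ is isomorphic to
$\SO_5(F)\cong\PSp_4(F)$ or to $\G_2(F)$, for an algebraically closed field $F$
of characteristic not 2. In both groups each component of the centraliser of an
involution is $\SL_2(F)$ or $\PSL_2(F)$. Comparison with $C_i$ gives
$\PSL_2(F)\cong\PSL_2(K)$, and $F\cong K$ by Fact~\ref{aut}(ii). \eop

\end{document}
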